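\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Localization in multicomponent coagulation equations:\\ the exact range of exponents and a rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multicomponent Smoluchowski equations with kernels comparable to $(|x|+|y|)^{\gamma+2p}(|x||y|)^{-p}$ in the mass conserving range $\gamma\le1$, $\gamma+p\le1$. For $\gamma<1$ we prove that every weak solution of finite mass concentrates along a ray. The variance of the composition is bounded by a power of the tail of the initial mass distribution, with constants independent of the solution. For $\gamma=1$ localization holds when $p=0$. For every admissible $p<0$ it fails for an explicit kernel, for instance for $K=\sqrt{|x||y|}$, where two components can stay almost unmixed for all times. The proof of this failure rests on an entropy inequality in Laplace variables.
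\end{abstract}

\noindent\textbf{Keywords:} multicomponent coagulation; localization; rate of convergence; kernels of homogeneity one; entropy.

\tableofcontents

\section{Introduction}

\subsection{Motivation}

We consider clusters made of $d$ species of monomers. A cluster is described by its composition $x\in\R^d_*=[0,\infty)^d\setminus\{0\}$ and has size $|x|=x_1+\dots+x_d$. The concentration of clusters solves
\begin{equation}\label{eq}
\partial_tf(x,t)=\frac12\int_{0<y<x}K(x-y,y)f(x-y,t)f(y,t)\,dy-f(x,t)\int_{\R^d_*}K(x,y)f(y,t)\,dy ,
\end{equation}
where vectors are ordered componentwise. We work with measure solutions, so the discrete equation is the case of measures carried by $\mathbb N_0^d\setminus\{0\}$. The kernel is continuous and symmetric, and
\begin{equation}\label{K}
c_1\frac{(|x|+|y|)^{\gamma+2p}}{(|x||y|)^{p}}\le K(x,y)\le c_2\frac{(|x|+|y|)^{\gamma+2p}}{(|x||y|)^{p}},\qquad \gamma+2p\ge0,
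\end{equation}
with $0<c_1\le c_2$. It need not be homogeneous and it may depend on the directions of $x$ and $y$. We assume throughout that
\begin{equation}\label{range}
\gamma\le1,\qquad\gamma+p\le1 .
\end{equation}
This is the range in which conservation of mass is proved in \cite[Theorem 1.3]{FP}.

Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV} showed that solutions of \eqref{eq} \emph{localize}: for large times the mass gathers near the ray spanned by the conserved vector $\int xf$. Their main theorem assumes $0\le\gamma<1$, $0\le\gamma+p<1$ and a finite initial moment of order larger than one, and it produces one localizing solution. For $\gamma<1$, $\gamma+p<1$ they have a second result, which assumes self-similar moment bounds on the solution and excludes a set of times of density zero. Throm \cite{Th} proved uniqueness under further moment conditions. Ferreira and Pirnes \cite{FP} gave a general existence theory and combined it with \cite{FLNV,Th}. Localization is thus known for the unique solution when all these hypotheses hold together. These results come without a rate. Stationary solutions with a source are treated in \cite{FLNV2}, and gelling bilinear kernels in \cite{HKS,FK}.

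Here we remove the additional hypotheses on the solution and on the initial value, obtain a rate, and determine for which exponents in \eqref{range} localization always holds. The exceptional exponents are $\gamma=1$, $p<0$. For such kernels the one-component equation is expected to behave like the Burgers equation in the variable $\log|x|$; see \cite{HNV}, where this is derived formally and proved for the diagonal kernel. Particles carried by a one-dimensional flow keep their order, which suggests that species starting at different sizes might never mix. We prove that this happens.

\subsection{Notations}

The Euclidean norm is $\|\cdot\|$, and $\vee,\wedge$ stand for maximum and minimum. For $x,y\in\R^d_*$ we write
\[
\rho=|x|,\quad r=|y|,\quad\theta=x/|x|,\quad\sigma=y/|y| .
\]
We put $a=\gamma+p$ and $b=-p$. Then $b\le a\le1$, $a+b=\gamma$, and $K$ is comparable to $(\rho\vee r)^a(\rho\wedge r)^b$. For a solution with initial value $f_0$ we set
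\[
m_0=\int|x|f_0(dx),\qquad\theta_0=\frac1{m_0}\int xf_0(dx),\qquad\mu_t(dx)=\frac{|x|f(dx,t)}{m_0}.
\]
Thus $\mu_t$ is a probability measure under which $\theta$ has mean $\theta_0$. We say that the solution localizes if
\[
V(t):=\int\|\theta-\theta_0\|^2\,d\mu_t\longrightarrow0\quad\text{as }t\to\infty .
\]
Unless stated otherwise, $C,c>0$ depend only on $\gamma$, $p$ and $c_2/c_1$. Further dependence is shown by a subscript.

\subsection{Main results}

Weak solutions are those of \cite{FLNV}; see Definition \ref{def}. For $\gamma<1$ let
\[
L(t)=(c_1m_0t)^{\frac1{1-\gamma}},\qquad\cT(t)=\int\min\Big\{1,\frac{|x|}{L(t)}\Big\}\,\mu_0(dx).
\]
Finiteness of the mass already gives $\cT(t)\to0$. If $\int|x|^{1+\eta}f_0<\infty$ for some $\eta\in(0,1]$, then $\cT(t)=O(t^{-\eta/(1-\gamma)})$.

\begin{theorem}\label{main}
Let $K$ satisfy \eqref{K} with $\gamma<1$ and $\gamma+p\le1$. There are $C,\kappa>0$, depending only on $\gamma$, $p$ and $c_2/c_1$, such that every weak solution of \eqref{eq} satisfies
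\begin{equation}\label{rate}
V(t)\le C\,\cT(t)^\kappa\qquad\text{for all }t>0 .
\end{equation}
If $\gamma+p<1$, then moreover, for all $t>0$ and $\delta\in(0,1)$,
\begin{equation}\label{window}
\mu_t\big(\delta L(t)\le|x|\le L(t)/\delta,\ \|\theta-\theta_0\|\le\delta\big)\ge1-C\delta^\kappa-C\delta^{-2}\cT(t)^\kappa .
\end{equation}
\end{theorem}

Taking $\delta=\cT(t)^{\kappa/4}$ gives the localization statement of \cite[Theorem 1.1]{FLNV} for every solution of finite mass, with no sign condition on $\gamma$ or $\gamma+p$ and no exceptional times. Under the moment hypothesis of that theorem the convergence is algebraic.

The remaining exponents in \eqref{range} are $\gamma=1$, $-\frac12\le p\le0$.

\begin{theorem}\label{crit}
Let $\gamma=1$.
\begin{itemize}
\item[(i)] If $K$ satisfies \eqref{K} with $p=0$, every weak solution satisfies
$V(0)e^{-c_2m_0t}\le V(t)\le V(0)e^{-c_1m_0t}$.
\item[(ii)] Let $-\frac12\le p<0$ and $d\ge2$. There is $\eps_p>0$ such that the following holds for
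\begin{equation}\label{Keps}
K(x,y)=\sqrt{|x||y|}+\eps\big(|x|^{1+p}|y|^{-p}+|y|^{1+p}|x|^{-p}\big),\qquad0<\eps\le\eps_p .
\end{equation}
For every $\eta>0$ there is a finitely supported $f_0$ on $\mathbb N_0^d\setminus\{0\}$, with $\theta_0=(\frac12,\frac12,0,\dots,0)$, for which weak solutions exist and all of them satisfy
\[
\int\frac{x_1x_2}{|x|^2}\,d\mu_t\le\eta,\qquad V(t)\ge\frac12-2\eta\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

The kernel \eqref{Keps} satisfies \eqref{K}, is homogeneous, and depends only on the sizes. For $p=-\frac12$ it is a multiple of $\sqrt{|x||y|}$. The two theorems give a classification of the exponents.

\begin{corollary}
Let $d\ge2$, and let $(\gamma,p)$ satisfy $\gamma+2p\ge0$ and \eqref{range}. All weak solutions localize for all kernels satisfying \eqref{K} if and only if $\gamma<1$ or $p=0$.
\end{corollary}

In solvable and composition independent models one finds Gaussian fluctuations of the composition, with variance proportional to the size \cite{KB,MLK}. This suggests a rate of order $1/L(t)$. In the class \eqref{K} there is no universal rate of this kind.

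\begin{proposition}\label{sharp}
Let $d=2$ and $\gamma=p=0$.
\begin{itemize}
\item[(i)] For each $\eps\in(0,1)$ there are a kernel with $\eps\le K\le1$ and a solution starting from monomers such that $V(t)\ge\frac18(1+t/4)^{-4\eps}$.
\item[(ii)] Let $K=1$. For every function $e(t)\to0$ there is a solution with $V(t)\ge e(t)$ for all large $t$.
\end{itemize}
\end{proposition}

So the exponent in \eqref{rate} has to depend on $c_2/c_1$, and the bound has to involve the tail of $\mu_0$. We do not determine the best $\kappa$ for a given kernel, nor whether \emph{every} kernel with $\gamma=1$, $p<0$ has a solution that fails to localize.

\subsection{Plan of the paper}

Section \ref{S2} contains the definition of solution, the basic identities and the statement of three size estimates. Section \ref{S3} proves the localization results. We start from the dissipation identity for $V$ of \cite{FLNV}, which goes back to \cite{FLNV2}. We combine a local Poincar\'e inequality with a weight for the large clusters, a scheme familiar from Markov processes \cite{BCG}. The main difficulty is the case $p<0$, in which small clusters hardly meet typical ones. There we need a lower bound on the mass at intermediate sizes. The size estimates are proved in Section \ref{S4}. Section \ref{S5} proves Theorem \ref{crit}(ii).

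\section{Definitions and auxiliary results}\label{S2}

We write $\Delta\varphi=\varphi(x+y)-\varphi(x)-\varphi(y)$. The following is \cite[Definition 2.1]{FLNV}, whose moment condition at infinity is automatic under \eqref{range}.

\begin{definition}\label{def}
A weak solution is a weak-$*$ continuous map $f$ from $[0,\infty)$ to the non-negative Radon measures on $\R^d_*$ with the following properties. The vector $\int xf(dx,t)$ is finite, non-zero and independent of $t$. The moment $\int_{|x|\le1}|x|^{1-p}f(dx,t)$ is locally bounded in $t>0$. For all $\varphi\in C_c^1(\R^d_*\times(0,\infty))$,
\[
\int_0^\infty\Big[\int\partial_t\varphi\,f(dx,t)+\frac12\iint K\Delta\varphi\,f(dx,t)f(dy,t)\Big]dt=0 .
\]
\end{definition}

Existence is needed only in the examples. There we use \cite[Corollary 1.2 and Theorem 1.3]{FP}: if \eqref{K} holds with $\gamma\le1$ and $\gamma+p<1$, every initial value of finite mass on $\mathbb N_0^d\setminus\{0\}$ has a global mass conserving solution carried by this lattice.

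Set $\phi=\|\theta-\theta_0\|^2\le2$, $b_0=b\wedge0$, and
\[
\cL_t\omega(x)=\int\frac{K(x,y)}{r}\big[\omega(\rho+r)-\omega(\rho)\big]\mu_t(dy),\qquad
D(t)=\frac12\iint\frac{K}{\rho+r}\|\theta-\sigma\|^2d\mu_td\mu_t .
\]
Multiplying $f$, $K$ and $t$ by constants, we assume from now on that $m_0=1$. Except in the examples of Sections \ref{S33} and \ref{S5} we also take $c_1=1$, so that $L(t)^{1-\gamma}=t$.

\begin{lemma}\label{test}
If $\varphi$ is Lipschitz and vanishes near the origin, then for $0<t_1<t_2$
\begin{equation}\label{lip}
\Big[\int\varphi\,f(dx,t)\Big]_{t_1}^{t_2}=\frac12\int_{t_1}^{t_2}\iint\frac{K\Delta\varphi}{\rho r}\,d\mu_td\mu_t\,dt .
\end{equation}
Let $\omega:(0,\infty)\to[0,1]$ be non-decreasing and locally Lipschitz, with $\rho\omega'(\rho)$ bounded. Then for $0\le t_1<t_2$
\begin{align}
\Big[\int\omega\,d\mu_t\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\cL_t\omega\,d\mu_t\,dt,\label{i1}\\
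\Big[\int\omega\phi\,d\mu_t\Big]_{t_1}^{t_2}&\le\int_{t_1}^{t_2}\!\!\int\phi\,\cL_t\omega\,d\mu_t\,dt,\label{i2}\\
V(t_2)-V(t_1)&=-\int_{t_1}^{t_2}D(t)\,dt .\label{i3}
\end{align}
For $\omega=1-e^{-\rho/R(t)}$ with $R>0$ smooth, \eqref{i1} holds with $\partial_t\omega+\cL_t\omega$ in place of $\cL_t\omega$.
\end{lemma}

\begin{proof}
If $\varphi=0$ for $|x|\le\eta$, then $|\Delta\varphi|\le C_\varphi(\rho\wedge r)\one_{\rho+r>\eta}$. By \eqref{range},
\[
\frac{K|\Delta\varphi|}{\rho r}\le C_\varphi\big(1+\rho^{b_0}+r^{b_0}\big).
\]
The integral of the right-hand side is bounded on $[t_1,t_2]$. Truncation, mollification and dominated convergence give \eqref{lip}.

Let $t_1>0$ and suppose first that $\omega$ vanishes near $0$. The choice $\varphi=\rho\omega$ gives \eqref{i1}. Since $\Delta(\rho\phi)=-\frac{\rho r}{\rho+r}\|\theta-\sigma\|^2$, the choice $\varphi=\rho\omega\phi$ gives
\begin{equation}\label{i4}
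\Big[\int\omega\phi\,d\mu_t\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\int\phi\,\cL_t\omega\,d\mu_t-\frac12\iint\omega(\rho+r)\frac{K\|\theta-\sigma\|^2}{\rho+r}\,d\mu_td\mu_t\Big)dt .
\end{equation}
For general $\omega$, apply these identities to $\omega\chi_n$, where $\chi_n\uparrow1$ are non-decreasing cutoffs vanishing near $0$. The increment of $\omega\chi_n$ is
\[
\chi_n(\rho+r)[\omega(\rho+r)-\omega(\rho)]+\omega(\rho)[\chi_n(\rho+r)-\chi_n(\rho)] .
\]
The first term converges monotonically, and so does the last integral in \eqref{i4}. The second term contributes at most
$2\int_{t_1}^{t_2}\int\cL_t\chi_n\,d\mu_t\,dt=2[\int\chi_n\,d\mu_t]_{t_1}^{t_2}$, which tends to $0$ by conservation of mass. This proves \eqref{i1} and \eqref{i4}, hence \eqref{i2} and, with $\omega=1$, \eqref{i3}. The probability measures $\mu_t$ are continuous against bounded continuous functions, so we may let $t_1\to0$. The time dependent case is identical, since $\partial_t\omega$ is bounded.
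\end{proof}

By \eqref{i1}, $F(R,t):=\mu_t(\rho\le R)$ is non-increasing in $t$. For $\gamma<1$ and $a<1$ we define
\[
\ell=\tfrac12\min\{1,1-a,1-\gamma\},\qquad\omega_R(\rho)=(1\wedge\rho/R)^\ell,\qquad H_t(\rho)=1+(\rho/L(t))^{b_0},
\]
and we choose $t_0>0$ with $\cT(t_0)^\ell=\frac14$.

\begin{proposition}\label{size}
Let $\gamma<1$ and $a<1$. Every weak solution has the following properties.
\begin{itemize}
\item[(a)] $F(R,t)\le CR^{1-\gamma}/t$ for all $R,t>0$.
\item[(b)] For all $R,t>0$ and $M\ge1$,
\[
\cL_t\omega_R\le\frac Ct\Big(\frac{L(t)}R\Big)^\ell H_t,\qquad\int H_t\,d\mu_t\le C,\qquad\mu_t(\rho>ML(t))\le\cT(t)^\ell+CM^{-\ell}.
\]
In particular there is a constant $M_0\ge1$ with $F(M_0L(t),t)\ge\frac12$ for $t\ge t_0$.
\item[(c)] If $b>0$, there is a constant $\Lambda\ge1$ such that
\[
\mu_t(R/\Lambda<\rho\le\Lambda R)\ge cR^{1-\gamma}/t\qquad\text{for }t\ge t_0,\quad L(\sqrt{t_0t})\le R\le L(t).
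\]
\end{itemize}
\end{proposition}

Like $C$ and $c$, the constants $M_0$ and $\Lambda$ depend only on $\gamma,p,c_2/c_1$. When $b\le0$ we set $\Lambda=1$. The proof is given in Section \ref{S4}.

\section{Proof of the localization results (Theorems \ref{main} and \ref{crit}(i))}\label{S3}

For $\gamma<1$ the definition of $\cT$ gives
\begin{equation}\label{Tdouble}
\cT(s)\le(t/s)^{\frac1{1-\gamma}}\cT(t),\qquad0<s\le t .
\end{equation}
If also $a<1$, the case $s=t_0$ yields
\begin{equation}\label{t0}
t_0/t\le C\,\cT(t)^{1-\gamma},\qquad t\ge t_0 .
\end{equation}

\subsection{A Poincar\'e inequality for the composition}

\begin{lemma}\label{poinc}
Let $\gamma<1$, $a<1$ and $W(t)=\int H_t\phi\,d\mu_t$. For $t\ge t_0$ and $M\ge M_0\vee\Lambda$,
\[
W(t)\le C_M\big(tD(t)+\cT(t)^\ell\big)+C\int_{\rho>ML(t)}\phi\,d\mu_t ,
\]
where the last constant does not depend on $M$.
\end{lemma}

\begin{proof}
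We fix $t$ and omit it. Let $E=\{\rho\le ML\}$, so that $\mu(E)\ge\frac12$, and let $\bar\theta$ be the mean of $\theta$ over $E$. Since $\theta-\theta_0$ has mean zero, $\|\bar\theta-\theta_0\|^2\le4\int_{E^c}\phi\,d\mu$. Also $\int H\,d\mu\le C$, and $H\le2$ on $E^c$. It therefore suffices to prove
\begin{equation}\label{loc}
\int_EH\|\theta-\bar\theta\|^2d\mu\le C_M\big(tD+\cT^\ell\big).
\end{equation}

Suppose $b\le0$. For $x,y\in E$ we have $K/(\rho+r)\ge c(ML)^{a-1}\rho^b\ge c_MH(\rho)/t$. Moreover $\int_E\|\theta-\sigma\|^2\mu(dy)\ge\frac12\|\theta-\bar\theta\|^2$ by Jensen's inequality. This gives \eqref{loc}.

Suppose $b>0$, so that $H=2$. Put $R_j=2^{-j}L$ and $q_j=R_j^{1-\gamma}/t=2^{-j(1-\gamma)}$. Let $n$ be the largest index with $R_n\ge L(\sqrt{t_0t})$, and define
\[
B_0=\Big\{\frac L{2\Lambda}<\rho\le ML\Big\},\qquad B_j=\Big\{\frac{R_j}{2\Lambda}<\rho\le\Lambda R_j\Big\},\quad1\le j\le n .
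\]
By Proposition \ref{size}(a),(c) we have $cq_j\le\mu(B_j)\le C_Mq_j$, and $\mu(B_j\cap B_{j+1})\ge cq_j$ for $j<n$. By (a) and \eqref{t0}, the part of $E$ not covered by these sets has measure at most $C(t_0/t)^{1/2}\le C\cT^\ell$.

Let $\bar\theta_j$ be the mean of $\theta$ over $B_j$. On $B_j\times B_j$ we have $K/(\rho+r)\ge c_M/(tq_j)$, and so
\[
e_j:=\int_{B_j}\|\theta-\bar\theta_j\|^2d\mu=\frac1{2\mu(B_j)}\iint_{B_j\times B_j}\|\theta-\sigma\|^2d\mu\,d\mu\le C_Mt\iint_{B_j\times B_j}\frac{K\|\theta-\sigma\|^2}{\rho+r}\,d\mu\,d\mu .
\]
The sets $B_j$ have bounded overlap, hence $\sum e_j\le C_MtD$. Integration over $B_j\cap B_{j+1}$ gives $q_j\|\bar\theta_{j+1}-\bar\theta_j\|^2\le C(e_j+e_{j+1})$. Therefore
\[
q_j^{1/2}\|\bar\theta_j-\bar\theta_0\|\le C\sum_{i<j}2^{-(j-i)(1-\gamma)/2}(e_i+e_{i+1})^{1/2},
\]
and Young's convolution inequality yields $\sum q_j\|\bar\theta_j-\bar\theta_0\|^2\le C\sum e_j$. Thus $\int_E\|\theta-\bar\theta_0\|^2d\mu\le C_M(tD+\cT^\ell)$. Replacing $\bar\theta_0$ by $\bar\theta$ can only decrease the left-hand side.
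\end{proof}

\subsection{Decay of the variance}

\begin{proof}[Proof of Theorem \ref{main} for $a<1$]
For $t\le t_0$ we have $\cT(t)^\ell\ge\frac14$, so \eqref{rate} is trivial. Let $t\ge t_0$, $\beta=\ell/(1-\gamma)$, and
\[
Z(t)=\int_0^t(s/t)^\beta\,W(s)\,\frac{ds}s .
\]
Then $V\le W\le C$, $Z\le C$ and $tZ'=W-\beta Z$. Apply \eqref{i2} on $[0,t]$ to $\omega_R$ with $R=ML(t)$. Proposition \ref{size}(b) and Jensen's inequality give
\[
\int_{\rho>ML(t)}\phi\,d\mu_t\le2\cT(t)^\ell+CM^{-\ell}Z(t).
\]
Insert this in Lemma \ref{poinc} and fix $M$ large. For a constant $A$ we obtain
\begin{equation}\label{W}
W\le A\,tD+\tfrac\beta4Z+C\cT^\ell .
\end{equation}
Let $\cF=Z+2AV$ and $\kappa_0=\frac\beta2\wedge\frac1{2A}$. By \eqref{i3} and \eqref{W}, for almost every $t\ge t_0$,
\[
t\cF'=W-\beta Z-2A\,tD\le-W-\tfrac\beta2Z+C\cT^\ell\le-\kappa_0\cF+C\cT^\ell .
\]
Take $\kappa=\ell\wedge\frac12\kappa_0(1-\gamma)$. Since $\cF(t_0)\le C$, we conclude from \eqref{Tdouble} and \eqref{t0} that
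\[
\cF(t)\le C(t_0/t)^{\kappa_0}+C\int_{t_0}^t(s/t)^{\kappa_0}\cT(s)^\kappa\frac{ds}s\le C\cT(t)^\kappa .
\]
This proves \eqref{rate}. Chebyshev's inequality and Proposition \ref{size}(a),(b) then give \eqref{window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $a=1$]
Now $b=\gamma-1<0$. Let $B(t)=\int\rho^bd\mu_t$, which is locally bounded in $t>0$, and let $\tau(t)=\int_0^tB\in(0,\infty]$. We have $K/(\rho+r)\ge c\rho^b$ and $\int\|\theta-\sigma\|^2\mu_t(dy)\ge V$. Hence $D\ge cBV$, and
\begin{equation}\label{Vtau}
V(t)\le2e^{-c\tau(t)} .
\end{equation}
Fix $t$. We may assume $\tau(t)<\infty$. Put $R=L(t)\cT(t)^{1/2}$, $\omega=1\wedge\rho/R$ and $\Omega(s)=\int\omega\,d\mu_s$. Then $\Omega(0)\le\cT(t)^{1/2}$. The increment $\omega(\rho+r)-\omega(\rho)$ is at most $\omega(\rho)r/\rho$ and at most $\omega(r)$. Using the first bound for $r\le\rho$ and the second for $r>\rho$, we get
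\[
\frac Kr[\omega(\rho+r)-\omega(\rho)]\le C\big(r^b\omega(\rho)+\rho^b\omega(r)\big).
\]
By \eqref{i1} and Gronwall's lemma, $\Omega(s)\le\cT(t)^{1/2}e^{C\tau(t)}$ for $s\le t$. If this bound exceeds $\frac12$, then $e^{-\tau(t)}\le(2\cT(t)^{1/2})^{1/C}$. Otherwise $B(s)\ge R^b/2$ for $s\le t$, so $\tau(t)\ge\frac12\cT(t)^{-(1-\gamma)/2}$. In both cases \eqref{Vtau} implies \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(i)]
Here $c_1\le K/(\rho+r)\le c_2$, so $c_1V\le D\le c_2V$. Apply \eqref{i3}.
\end{proof}

\subsection{Examples of slow localization}\label{S33}

\begin{proof}[Proof of Proposition \ref{sharp}]
We use lattice solutions with $m_0=1$ and $\theta_0=(\frac12,\frac12)$. For these, \eqref{lip} holds for every Lipschitz function and extends to $t_1=0$. Let $w(x)=x_1-x_2$, with positive and negative parts $w_\pm$. Then $A(t):=\int w_+f\le\sqrt{2V(t)}$.

(i) Take $f_0=\frac12(\delta_{(1,0)}+\delta_{(0,1)})$ and $K=1-(1-\eps)\min\{1,(w(x)w(y))_-\}$. On the lattice, $K=\eps$ if $w(x)w(y)<0$ and $K=1$ otherwise. Let $n(t)=\int(1\wedge w_-)f$ be the number of clusters with $w<0$. Then $n'\le-\frac12n^2$, so $n\le2/(t+4)$. Moreover
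\[
A'=-\eps\iint\big(w_+(x)\wedge w_-(y)\big)f(dx,t)f(dy,t)\ge-\eps nA .
\]
Hence $A(t)\ge\frac12(1+t/4)^{-2\eps}$.

(ii) Put half of the mass at $(0,1)$ and half on the first axis. For $R\ge1$ let $A_R=\int(w-R)_+f\le A$. We have
\[
\Delta(w-R)_+\ge-\one_{w(x)>R}\,w_-(y)-\one_{w(y)>R}\,w_-(x),
\]
so $A_R'\ge-1/R$. With $R=t^2$ this gives $\sqrt{2V(t)}\ge\frac12\mu_0(\rho\ge2t^2)-1/t$ for $t\ge1$. The tail of $\mu_0$ can be chosen to decay as slowly as we like.
\end{proof}

\section{Size estimates}\label{S4}

We prove Proposition \ref{size}. Part (a) is an endpoint form of the bounds on moments of order in $(\gamma,1)$ in \cite[Lemma 3.1]{EM}, and like them it comes from a quadratic lower bound for the flux of mass.

\begin{proof}[Proof of (a)]
Given $\varrho>0$, let $\omega$ vanish on $(0,\varrho]$, equal $1$ on $[4\varrho/3,\infty)$, and be affine in between. In \eqref{i1} keep only the pairs with $\rho,r\in(2\varrho/3,\varrho]$. This gives
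\[
\int_t^{2t}\mu_s(2\varrho/3<\rho\le\varrho)^2\,ds\le C\varrho^{1-\gamma}F(2\varrho,t).
\]
Apply the Cauchy--Schwarz inequality in $s$ and sum over $\varrho=(2/3)^jR$, $j\ge0$. We obtain
\[
tF(R,2t)\le\int_t^{2t}F(R,s)\,ds\le C\big(tR^{1-\gamma}F(2R,t)\big)^{1/2}.
\]
Thus $u(R,t)=tR^{\gamma-1}F(R,t)$ satisfies $u(R,t)\le Cu(2R,t/2)^{1/2}$, where we may take $C\ge1$. Since $u(2^nR,2^{-n}t)\le tR^{\gamma-1}$ for all $n$, iteration gives $u\le C^2$.
\end{proof}

\begin{proof}[Proof of (b)]
Write $L=L(t)$. By (a) and a dyadic decomposition,
\begin{equation}\label{neg}
\int\rho^q\,d\mu_t\le C_qL^q\qquad\text{for }\gamma-1<q\le0 .
\end{equation}
Since $b=\gamma-a>\gamma-1$, this bounds $\int H_t\,d\mu_t$. From $(\rho+r)^\ell-\rho^\ell\le r(\rho+r)^{\ell-1}$ we get
\[
\cL_t\omega_R(x)\le CR^{-\ell}\int(\rho\vee r)^{a-1+\ell}(\rho\wedge r)^b\,\mu_t(dy).
\]
If $r\le\rho$ or $b\ge0$, the integrand is at most $r^{\gamma-1+\ell}$. Otherwise it equals $\rho^br^{a-1+\ell}$, and then $\gamma-1<a-1+\ell<0$. So \eqref{neg} gives the bound on $\cL_t\omega_R$. Integrating it in \eqref{i1} over $[0,t]$ with $R=ML(t)$, and using $\int\omega_R\,d\mu_0\le\cT(t)^\ell$, gives the last bound.
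\end{proof}

\begin{proof}[Proof of (c)]
We follow the mass along a scale that grows more slowly than $L$. Write $R=L(\sqrt{t_1t})$ with $t_0\le t_1\le t$. For $s\ge t_1$ put $R_s=L(\sqrt{t_1s})$ and
\[
\Psi(s)=\int e^{-\rho/R_s}d\mu_s,\qquad u(s)=sR_s^{\gamma-1}\Psi(s)=(s/t_1)^{1/2}\Psi(s),
\]
\[
\lambda(s)=s\int(R_s\vee r)^{a-1}(R_s\wedge r)^b\,\mu_s(dy).
\]
By (b), $u(t_1)\ge\frac12e^{-M_0}$. Since $0<b\le a<1$, we have $K\le C(1+\rho/R_s)(R_s\vee r)^a(R_s\wedge r)^b$. Also $(1-e^{-r/R_s})/r\le1/(R_s\vee r)$. With $v=sR_s'/R_s=\frac1{2(1-\gamma)}$, Lemma \ref{test} gives
\begin{equation}\label{Psi}
s\Psi'\ge\int e^{-\rho/R_s}\Big[v\frac\rho{R_s}-C_1\lambda\Big(1+\frac\rho{R_s}\Big)\Big]d\mu_s
\end{equation}
for a constant $C_1$. For $k\ge1$, split the integral defining $\lambda$ at $r=kR_s$, and use (a) on the dyadic intervals above this point. Since $a-\gamma=-b<0$,
\[
\lambda(s)\le e^ku(s)+Ck^{-b}.
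\]
Choosing $k$ large, we find a constant $u_*>0$ such that $u<u_*$ implies $C_1\lambda\le v\wedge\frac14$. At almost every such time, \eqref{Psi} gives $s\Psi'\ge-\Psi/4$, that is, $su'\ge u/4$. As $u$ is absolutely continuous, $u(t)\ge u_*\wedge u(t_1)\ge c$.

By (a), the contribution of the sizes outside $(R/\Lambda,\Lambda R]$ to $u(t)$ is at most
\[
C\Lambda^{\gamma-1}+C\sum_{j\ge0}(2^j\Lambda)^{1-\gamma}e^{-2^j\Lambda}.
\]
This is less than $c/2$ for a large constant $\Lambda$, and (c) follows.
\end{proof}

\section{Failure of localization for kernels of homogeneity one}\label{S5}

We now prove Theorem \ref{crit}(ii). The kernel is \eqref{Keps}, so $0<b\le\frac12$ and $a=1-b$. We consider a weak solution with $m_0=1$ and with $\mu_0$ carried by $\{\rho\ge2\}$. Since $F$ is non-increasing in time, every $\mu_t$ is carried by this set, and \eqref{lip} holds for all Lipschitz functions. In Sections \ref{S51} and \ref{S52} constants depend only on $b$, and not on $\eps$.

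\subsection{The equation in Laplace variables}\label{S51}

We use the desingularized Laplace transform, as in \cite{MP}, in a logarithmic variable. For $0\le\alpha<1$ and $z\in\R$ set
\[
k_\alpha(u)=(1-e^{-u})u^{\alpha-1},\qquad g_\alpha(z,t)=\int k_\alpha(\rho e^{-z})\,d\mu_t ,
\]
\[
U=g_0,\qquad g=g_{1/2},\qquad G=g^2,\qquad J=g_ag_b .
\]
We write $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ for the norms and scalar product in $z$. Primes on functions of $z$ denote $z$-derivatives, and $\delta_h\psi(z)=\psi(z)-\psi(z-h)$. The formula for $k_\alpha$ shows that
\begin{equation}\label{basic}
0\le U\le1,\quad0\le U'\le Cg,\quad0<g\le1,\quad\|g\|_1=2\sqrt\pi,\quad|g_\alpha^{(j)}|\le C_jg_\alpha
\end{equation}
for $\alpha\in\{b,\frac12,a\}$. In particular, the values of $g$ on an interval of length two are comparable. The envelope
\[
\bar g(z)=\int e^{-\frac b4|z-\log\rho|}\,d\mu_t
\]
satisfies $g_a,g_b\le\bar g\le Ce^{-\frac b4|\cdot|}*g$. Hence $\|\bar g\|_q\le C\|g\|_q$ for $q\ge1$.

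The test function $1-\exp(-\rho e^{-z})$ in \eqref{lip} gives
\begin{equation}\label{Ut}
\partial_tU=-\tfrac12G-\eps J .
\end{equation}
To express $g_\alpha$ in terms of $U$, define for $0<\alpha<1$
\[
\cM_\alpha\psi=\int_\R\nu_\alpha(h)\,\delta_h\psi\,dh,\qquad
\nu_\alpha(h)=\frac\alpha{\Gamma(1-\alpha)}\Big[\frac{e^{2h}}{(e^h-1)^{1+\alpha}}\one_{h>0}-e^{(1-\alpha)h}\Big].
\]
The function $\nu_\alpha$ has the sign of $h$. It is $O(h^{-1-\alpha})$ at $0^+$, $O(e^{-\alpha h})$ at $+\infty$ and $O(e^{(1-\alpha)h})$ for $h<0$, so $\int|h\nu_\alpha|\,dh<\infty$. We write $\cM$ and $\nu$ when $\alpha=\frac12$, and we put
\[
\cD=\int_\R|\nu(h)|\,\|\delta_hG\|_2^2\,dh .
\]

\begin{lemma}\label{op}
We have $g_\alpha=\cM_\alpha U$, and
\[
\langle G,\cM G\rangle\ge\tfrac1{10}\cD,\qquad\|\delta_hG\|_2^2\le C(1+h^2)\cD\quad(h\in\R).
\]
\end{lemma}

\begin{proof}
Multiply $u^\alpha=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty(1-e^{-\eta u})\eta^{-1-\alpha}d\eta$ by $k_0(u)$. This gives
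\[
k_\alpha(u)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\Big\{(1+\eta)\big[k_0(u)-k_0((1+\eta)u)\big]-\eta\big[k_0(u)-k_0(\eta u)\big]\Big\}\frac{d\eta}{\eta^{1+\alpha}} .
\]
Truncate at $\eta=T$, and substitute $e^h=1+\eta$ in the first term and $e^h=\eta$ in the second. The mismatch of the upper limits contributes $O(T^{-\alpha})$. Letting $T\to\infty$ and integrating against $\mu_t$ gives $g_\alpha=\cM_\alpha U$.

For $h>0$,
\[
2\sqrt\pi\,\nu(h)=e^{h/2}\big[(1-e^{-h})^{-3/2}-1\big]\ge\tfrac32e^{-h/2}=\tfrac32\cdot2\sqrt\pi\,|\nu(-h)| .
\]
Hence $\nu(h)+\nu(-h)\ge\frac15(|\nu(h)|+|\nu(-h)|)$. Since $\langle G,\delta_hG\rangle=\frac12\|\delta_hG\|_2^2$ is even in $h$, the first inequality follows. The second holds because $h\mapsto\|\delta_hG\|_2$ is subadditive and $|\nu|\ge c$ on $[-2,2]$.
\end{proof}

The functions $G$ and $J$ are Lipschitz in $z$, uniformly in time. We may therefore apply $\cM$ to the time integral of \eqref{Ut}, and we obtain
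\begin{equation}\label{gt}
\partial_tg=-\tfrac12\cM G-\eps\cM J ,
\end{equation}
with a bounded right-hand side. For $\eps=0$ this is a closed nonlocal Burgers equation, and by Lemma \ref{op} it has the entropy $\int g^3dz$.

\subsection{An entropy inequality}\label{S52}

We weight the entropy by $U$, which plays the role of a primitive of $g$. This follows the interaction functionals used for scalar conservation laws; see for instance \cite{GP}. Set
\[
w=50-U,\qquad\cE=\int wg^3\,dz,\qquad X=\int g^5\,dz,\qquad Y=\int g^3\,dz .
\]
We first show that the term $\cM J$ is bounded from one side. It has higher order than $\cM G$ when $b<\frac12$, so its sign has to be used.

\begin{lemma}\label{pert}
$\langle wG,\cM J\rangle\ge-C(X+\cD)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\|g^{(j)}\|_4^4\le C_j\cD$ for $j\ge1$.} Let $o(z)=\int_{-1}^1|\delta_hg(z)|\,dh$. By \eqref{basic}, $o\le C_0g$. Choose $\chi\in C_c^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\dots,j$. Put $\chi_\eta=\eta^{-1}\chi(\cdot/\eta)$ for $0<\eta\le1$. Taylor's formula, \eqref{basic} and $\int\chi_\eta^{(j)}=0$ give
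\[
|g^{(j)}|\le|g^{(j)}-\chi_\eta*g^{(j)}|+|\chi_\eta^{(j)}*g|\le C_j\big(\eta^{j+1}g+\eta^{-j-1}o\big).
\]
Take $\eta^{2j+2}=o/(C_0g)$, or let $\eta\to0$ if $o=0$. Since $g|\delta_hg|\le|\delta_hG|$, we obtain
\[
|g^{(j)}|^2\le C_j\,g\,o\le C_j\int_{-1}^1|\delta_hG|\,dh .
\]
Square and integrate in $z$.

\emph{Step 2: $J$ is linear in $G$ up to a remainder.} For $0<\alpha<1$ the Fourier transform in $z$ is
$\hat g_\alpha(\xi)=-\Gamma(i\xi+\alpha-1)\int\rho^{-i\xi}d\mu_t$. Hence $g_\alpha=S_\alpha g$, where $S_\alpha$ is the multiplier with symbol
\[
S_\alpha(\xi)=\frac{\Gamma(i\xi+\alpha-1)}{\Gamma(i\xi-\frac12)},\qquad s_\alpha:=S_\alpha(0)>0 .
\]
We have $\cM S_\alpha g=\cM\cM_\alpha U=\cM_\alpha g$. This identity holds with any probability measure in place of $\mu_t$, and for a Dirac mass $\hat g$ has no zeros. So $\cM S_\alpha=\cM_\alpha$ as multipliers.

Let $\alpha\in\{a,b\}$ and $T_\alpha=S_\alpha-s_\alpha$. The symbol $S_\alpha$ is analytic for $|\operatorname{Im}\xi|<b$. By Stirling's formula it is $O((1+|\xi|)^{1/2})$ for $|\operatorname{Im}\xi|\le b/2$. Let $\varphi_\alpha$ be the inverse Fourier transform of $(S_\alpha(\xi)-s_\alpha)/(i\xi(1+\xi^2))$. Shifting the contour gives $|\varphi_\alpha(h)|\le Ce^{-b|h|/2}$, and
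\[
T_\alpha\psi=\varphi_\alpha*(\psi'-\psi''')\qquad\text{for }\psi=g,G .
\]
Expanding $J=(s_ag+T_ag)(s_bg+T_bg)$, we find $J=\frac12(s_bS_aG+s_aS_bG)+\cR$ with
\[
\cR=T_ag\,T_bg+s_b\big(gT_ag-\tfrac12T_aG\big)+s_a\big(gT_bg-\tfrac12T_bG\big).
\]
Since $\frac12G'=gg'$ and $\frac12G'''=gg'''+3g'g''$,
\[
\big(gT_\alpha g-\tfrac12T_\alpha G\big)(z)=\int\varphi_\alpha(h)\Big[\delta_hg(z)\,(g'-g''')(z-h)+3(g'g'')(z-h)\Big]dh .
\]
Every term of $\cR$ and $\cR'$ thus contains two factors that are derivatives or differences of $g$. The inequalities of H\"older and Minkowski, the bound $\|\delta_h\psi\|_4\le|h|\|\psi'\|_4$ and Step 1 give
\begin{equation}\label{R}
\|\cR\|_{H^1}\le C\sum_{j=1}^4\|g^{(j)}\|_4^2\le C\cD^{1/2},\qquad\cM J=\tfrac12\big(s_b\cM_aG+s_a\cM_bG\big)+\cM\cR .
\end{equation}

\emph{Step 3: conclusion.} The identity $G\,\delta_hG=\frac12(\delta_hG)^2+\frac12\delta_h(G^2)$ gives, for $\alpha\in\{a,b\}$,
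\[
\langle wG,\cM_\alpha G\rangle=\frac12\iint\nu_\alpha\,w\,(\delta_hG)^2\,dz\,dh+\frac12\iint\nu_\alpha\,G^2\,\delta_{-h}w\,dz\,dh .
\]
In the first integral the part $h>0$ is non-negative. The part $h<0$ is at least $-C\cD$ by Lemma \ref{op}, because $|\nu_\alpha(h)|\le Ce^{-b|h|}$ there. The second integral has modulus at most $CX$, since $\|\delta_hw\|_5\le C|h|\|g\|_5$.

The symbol of $\cM$ is $O(|\xi|)$, and $\xi^2/(1+\xi^2)\le C\int_0^1|1-e^{ih\xi}|^2dh$. By Plancherel's theorem, \eqref{basic} and \eqref{R},
\[
|\langle wG,\cM\cR\rangle|\le C\|\cR\|_{H^1}\Big(\int_0^1\|\delta_h(wG)\|_2^2\,dh\Big)^{1/2}\le C\cD^{1/2}\big(\cD+\|g\|_6^6\big)^{1/2}\le C(X+\cD).
\]
The lemma now follows from \eqref{R}, since $s_a,s_b>0$.
\end{proof}

\begin{proposition}\label{ent}
There is $\eps_p>0$ such that, for $0\le\eps\le\eps_p$,
\[
\frac{d\cE}{dt}\le-\frac X{16},\qquad\int_0^\infty\|g(\cdot,t)\|_4^4\,dt\le CY(0)^{1/2}.
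\]
\end{proposition}

\begin{proof}
By \eqref{basic}, \eqref{Ut} and \eqref{gt}, $\cE$ is Lipschitz in time and
\begin{equation}\label{Et}
\frac{d\cE}{dt}=\frac X2-75\langle G,\cM G\rangle+\frac32\langle UG,\cM G\rangle+\eps\langle J,g^3\rangle-3\eps\langle wG,\cM J\rangle .
\end{equation}
We use the pointwise identity
\[
UG\,\delta_hG=\tfrac12\delta_h(UG^2)-\tfrac12G^2\delta_hU+G\,\delta_hU\,\delta_hG+\tfrac12U(\cdot-h)(\delta_hG)^2 .
\]
Integrate it in $z$, which removes the first term, and then against $\nu(h)\,dh$. The second term gives $-X/2$, because $\cM U=g$. As $U$ is non-decreasing, $\nu(h)\delta_hU\ge0$, and therefore
\[
\int|\nu|(\delta_hU)^2dh\le\int\nu\,\delta_hU\,dh=g .
\]
The Cauchy--Schwarz inequality now yields
\[
\langle UG,\cM G\rangle\le-\tfrac12X+(X\cD)^{1/2}+\tfrac12\cD .
\]
Further, $\frac32(X\cD)^{1/2}\le\frac18X+\frac92\cD$ and $\langle J,g^3\rangle\le\|\bar g\|_5^2\|g\|_5^3\le CX$. Inserting these bounds and Lemmas \ref{op} and \ref{pert} in \eqref{Et}, we get
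\[
\frac{d\cE}{dt}\le-\frac X8-2\cD+C\eps(X+\cD).
\]
This is at most $-X/16$ if $\eps_p$ is small. Finally $49Y\le\cE\le50Y$ and $Y^2\le\|g\|_1X$, so
\[
\|g\|_4^4\le(XY)^{1/2}\le CXY^{-1/2}\le-C\frac d{dt}\cE^{1/2}.
\]
Integration in time finishes the proof.
\end{proof}

The same inequalities give $Y(t)\le C/t$, which is the decay rate of an $N$-wave of the Burgers equation.

\subsection{Persistence of segregation}

\begin{proof}[Proof of Theorem \ref{crit}(ii)]
Constants may now depend on $\eps$, but not on the integer $N$ below. Components of zero total mass are absent at all times, so we may take $d=2$. Let $f_0=\mu_0/|x|$ with
\[
\mu_0=\frac1{2N}\Big(\sum_{n=1}^N\delta_{(2^n,0)}+\sum_{n=N+1}^{2N}\delta_{(0,2^n)}\Big).
\]
Solutions exist because $\gamma+p<1$. Let $f$ be any of them. We have $g(\cdot,0)\le C/N$, so $Y(0)\le CN^{-2}$ by \eqref{basic}. Proposition \ref{ent} gives
\begin{equation}\label{L4}
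\int_0^\infty\|\bar g\|_4^4\,dt\le C/N .
\end{equation}

Let $\zeta(x)=(x_2-x_1)/|x|\in[-1,1]$. Fix a smooth, odd, non-decreasing function $\Theta$ with $\Theta=1$ on $[1,\infty)$. We measure the correlation between size and composition by
\[
P(t)=\iint\Theta(z-\tilde z)\,\zeta\,\mu_t(dx)\mu_t(d\tilde x)=\frac12\iint\Theta(z-\tilde z)(\zeta-\tilde\zeta)\,\mu_t(dx)\mu_t(d\tilde x),
\]
where $z=\log|x|$, $\tilde z=\log|\tilde x|$, $\zeta=\zeta(x)$ and $\tilde\zeta=\zeta(\tilde x)$. Initially $P(0)\ge\frac12-\frac1{2N^2}$.

Apply \eqref{lip} to $(x_2-x_1)\Theta(\log|x|-\tilde z)$ and to $|x|\Theta(\log|x|-\tilde z)$. The product rule and the oddness of $\Theta$ give
\begin{equation}\label{Pt}
\frac{dP}{dt}=\iiint I\,(\zeta-\tilde\zeta)\,\mu_t(dx)\mu_t(dy)\mu_t(d\tilde x),\qquad I=\frac Kr\big[\Theta(\log(\rho+r)-\tilde z)-\Theta(z-\tilde z)\big].
\end{equation}
The product rule is justified because $I$ is continuous and, as we now check, bounded. Put $u=\log r$. If $r\le\rho$, then $K/r\le C(\rho/r)^a$ and the bracket is at most $Cr/\rho$. If $r>\rho$, then $K/r\le C(\rho/r)^b$. In both cases the bracket vanishes unless $|z-\tilde z|\le|z-u|+2$. Hence
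\[
0\le I\le Ce^{-b|z-u|}\one_{|z-\tilde z|\le|z-u|+2}\le Ce^{-\frac{3b}4|z-\tilde z|}e^{-\frac b4|z-u|}.
\]
On the other hand, $D\ge c\iint e^{-b|z-\tilde z|}(\zeta-\tilde\zeta)^2d\mu_td\mu_t$. Integrating in $y$ in \eqref{Pt} and applying the Cauchy--Schwarz inequality, we get
\[
\Big|\frac{dP}{dt}\Big|^2\le CD\iint e^{-\frac b2|z-\tilde z|}\,\bar g(z)^2\,d\mu_td\mu_t\le CD\int\bar g(\log\rho)^3\,d\mu_t\le CD\,\|\bar g\|_4^4 .
\]
The last step uses $\bar g(\log\rho)^3\le C\int e^{-\frac b4|v-\log\rho|}\bar g(v)^3dv$. By \eqref{i3}, $\int_0^\infty D\,dt\le V(0)=\frac12$. Together with \eqref{L4} this shows that
\[
P(t)\ge\tfrac12-CN^{-1/2}\qquad\text{for all }t\ge0 .
\]

Finally let $Q(v)=\mu_t(\zeta\le v)$. Then
\[
P(t)\le\frac12\iint|\zeta-\tilde\zeta|\,d\mu_td\mu_t=\int_{-1}^1Q(1-Q)\,dv=\frac12-\int_{-1}^1\big(Q-\tfrac12\big)^2dv .
\]
The last integral is therefore at most $CN^{-1/2}$, and
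\[
4\int\frac{x_1x_2}{|x|^2}\,d\mu_t=\int(1-\zeta^2)\,d\mu_t=\int_{-1}^12v\big(Q-\tfrac12\big)dv\le CN^{-1/4}.
\]
Since $V=\frac12\int\zeta^2d\mu_t$, the theorem follows on taking $N$ large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} D. Bakry, P. Cattiaux, A. Guillin, Rate of convergence for ergodic continuous Markov processes: Lyapunov versus Poincar\'e. \emph{J. Funct. Anal.} \textbf{254} (2008) 727--759.

\bibitem{EM} M. Escobedo, S. Mischler, Dust and self-similarity for the Smoluchowski coagulation equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{23} (2006) 331--362.

\bibitem{FLNV} M.A. Ferreira, J. Lukkarinen, A. Nota, J.J.L. Vel\'azquez, Asymptotic localization in multicomponent mass conserving coagulation equations. \emph{Pure Appl. Anal.} \textbf{6} (2024) 731--764. Statements are numbered as in the arXiv version.

\bibitem{FLNV2} M.A. Ferreira, J. Lukkarinen, A. Nota, J.J.L. Vel\'azquez, Localization in stationary non-equilibrium solutions for multicomponent coagulation systems. \emph{Comm. Math. Phys.} \textbf{388} (2021) 479--506.

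\bibitem{FP} M.A. Ferreira, S. Pirnes, Global existence of measure-valued solutions to the multicomponent Smoluchowski coagulation equation. arXiv:2504.10306 (2025).

\bibitem{FK} E. Franco, B. Kepka, Long-time behaviour of rouleau formation models. arXiv:2603.28194 (2026).

\bibitem{GP} F. Golse, B. Perthame, Optimal regularizing effect for scalar conservation laws. \emph{Rev. Mat. Iberoam.} \textbf{29} (2013) 1477--1504.

\bibitem{HNV} M. Herrmann, B. Niethammer, J.J.L. Vel\'azquez, Instabilities and oscillations in coagulation equations with kernels of homogeneity one. arXiv:1606.09405 (2016).

\bibitem{HKS} J. Hoogendijk, I. Kryven, C. Schenone, Gelation and localization in multicomponent coagulation with multiplicative kernel through branching processes. arXiv:2401.12844 (2024).

\bibitem{KB} P.L. Krapivsky, E. Ben-Naim, Aggregation with multiple conservation laws. \emph{Phys. Rev. E} \textbf{53} (1996) 291--298.

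\bibitem{MLK} T. Matsoukas, K. Lee, T. Kim, Mixing of components in two-component aggregation. \emph{AIChE J.} \textbf{52} (2006) 3088--3099.

\bibitem{MP} G. Menon, R.L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations. \emph{Comm. Pure Appl. Math.} \textbf{57} (2004) 1197--1232.

\bibitem{Th} S. Throm, Uniqueness of measure solutions for multi-component coagulation equations. arXiv:2303.00775 (2023).

\end{thebibliography}

\end{document}
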